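\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\wqo}{\textsc{wqo}}
\newcommand{\bqo}{\textsc{bqo}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\restr}[1]{\mathord{\upharpoonright}_{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Down}{Down}
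\DeclareMathOperator{\Lab}{Lab}

\title{Well-quasi-orders and antichains\\ for discontinuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carroy and Pequignot proved that continuous reducibility well-quasi-orders the
continuous functions with analytic zero-dimensional domain. We extend their theorem
to functions with finitely many points of discontinuity, and we show that it fails
when an infinite closed discrete set of discontinuities is allowed. We also embed every
analytic quasi-order into continuous reducibility on scattered functions of
Cantor--Bendixson rank $2$ on the Baire space. This disproves their conjecture on Borel
functions and their Functional Fra\"iss\'e Conjecture.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $f:X\to Y$ and $g:X'\to Y'$ be functions between topological spaces. A
\emph{reduction} of $f$ to $g$ is a pair of continuous maps $\sigma:X\to X'$ and
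$\tau:\im(g\sigma)\to\im f$ with $f=\tau g\sigma$. When there is one, $f$
\emph{continuously reduces} to $g$, in symbols $f\leq g$.
\end{definition}

A quasi-order is a \emph{well-quasi-order} (\wqo{}) if every sequence $(q_n)_n$ in it
has $m<n$ with $q_m\leq q_n$. Equivalently, all its antichains and strictly descending
chains are finite. \emph{Better-quasi-orders} (\bqo{}s) are \wqo{}s of a special kind,
with stronger closure properties.

Call $f:X\to Y$ \emph{admissible} if $X$ is zero-dimensional separable metrizable, $Y$
is metrizable, and either $X$ is analytic or $\im f$ is countable. The main theorem of
Carroy and Pequignot \cite{CP} says that the continuous admissible functions are \wqo{},
and indeed \bqo{}, under continuous reducibility. We determine how many discontinuities
this result can tolerate.

\begin{maintheorem}\label{main1}
Admissible functions with finitely many points of discontinuity are well-quasi-ordered
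by continuous reducibility. For each $k\in\N$, those with at most $k$ points of
discontinuity are better-quasi-ordered.
\end{maintheorem}

Finiteness cannot be relaxed, even if the discontinuities do not accumulate. Following
\cite{CP}, a function is \emph{scattered} if each of its non-empty restrictions is
locally constant at some point.

\begin{maintheorem}\label{main2}
Continuous reducibility has an infinite antichain made of scattered functions between
countable Polish spaces, each of which is continuous outside a closed discrete set.
\end{maintheorem}

Scattered functions are graded by their Cantor--Bendixson rank. Those of rank $1$ are
locally constant, so discontinuous functions first appear at rank $2$. At that rank the
quasi-order is already universal for analytic quasi-orders.

\begin{maintheorem}\label{main3}
To each graph $G$ on $\N$ one can assign a scattered function $F_G:\N^\N\to\N^\N$ of
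Cantor--Bendixson rank $2$, in such a way that $(G,x)\mapsto F_G(x)$ is Borel and
\[
F_G\leq F_H\iff G\text{ is isomorphic to an induced subgraph of }H.
\]
Hence every analytic quasi-order on a Polish space embeds into continuous reducibility
on these functions. In particular they contain antichains of size continuum and infinite
strictly descending chains.
\end{maintheorem}

All the functions in the last two theorems have countable image and are of Baire class
one. Each of the two theorems therefore refutes both of the following conjectures from
\cite[\S8.2]{CP}: that Borel functions between zero-dimensional Polish spaces are \bqo{},
and that scattered functions are \bqo{} (the \emph{Functional Fra\"iss\'e Conjecture}).
The first one goes back to \cite[Question 5.6]{Car}.

\subsection{The context}

Two positive results made the conjecture on Borel functions plausible. Van Engelen,
Miller and Steel \cite{EMS} showed that Borel maps from the Baire space to a fixed
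finite set are \bqo{}. There the function is complicated and the image is trivial. In
\cite{CP}, which completes work begun in \cite{Car}, the function is continuous and the
image may have a rich topology. Our counterexamples come from the interaction between
discontinuity and the topology of the image. They live in zero-dimensional spaces, and
so are unrelated to the failure of Wadge theory in positive dimension \cite{Sch}.

For the finer quasi-order of topological embeddability, Carroy, Pequignot and
Vidny\'anszky \cite{CPV} found a dichotomy between \wqo{} and analytic completeness
already among continuous functions. Their counterexamples say nothing about continuous
reducibility, since they are \wqo{} for it by \cite{CP}. We know of no earlier extension
of the theorem of \cite{CP} to a larger class of functions, and of no earlier
counterexample to the conjecture on Borel functions.

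\subsection{The strategy}

The proof of Main Theorem~\ref{main1} takes the theorem of \cite{CP} as its starting
point. We cut the domain of a function into its finitely many points of discontinuity
and countably many clopen pieces, each governed by the local behaviour at one point.
This is a variant of the decomposition into centered functions and rays in
\cite[Chapter 4]{CP}. The pieces are then recorded as labels on a countable subset of
the image, with one labelling for each point of discontinuity. Labelled countable spaces
were used in a similar way for locally constant functions in \cite[\S5]{CPV}.

For a bounded number of discontinuities, Laver's theorem on labelled linear orders
compares these records. For an unbounded number we also need a \wqo{} theorem for finite
tables, proved in Section~\ref{sec:tables}. The order on tables is a labelled relative
of the homomorphic image orders of \cite{HR}, and our argument is in the spirit of the
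$\Delta$-system lemma. Section~\ref{sec:labelled} treats labelled sets, and
Section~\ref{sec:finite} turns a comparison of records into a reduction.

Section~\ref{sec:infinite}, which is independent of Sections~\ref{sec:tables}--\ref{sec:finite},
contains the counterexamples. Their image has points $\infty_c$ that every reduction must
use, and the other values have a \emph{height}, which grows as they approach these points.
Continuity of $\tau$ forces a value of height $h$ to come from a value of height at most
$\varphi(h)$, for some function $\varphi$. Moreover, $m$ values must come from at least
$m$ values. So a block of $m$ values of height $h$ behaves like an interval $[h,m]$ that
has to be covered. We arrange blocks in chains in which only consecutive intervals
overlap, and we include each chain at all possible spacings. Whatever $\varphi$ is, some
spacing is so wide that the reduction has to follow the chain link by link.

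\section{Preliminaries}

For a quasi-order $Q$, let $\Down(Q)$ be the collection of its downward closed subsets,
ordered by inclusion. We write $Q_\bot$ for $Q$ with a new element $\bot$ that is
incomparable with all others. We use the following standard facts freely; see \cite{Peq}.
\begin{itemize}
\item Finite quasi-orders and $(\N,\leq)$ are \bqo{}. Finite products and finite unions
of \bqo{}s are \bqo{}, and so is $\Down(Q)$ when $Q$ is.
\item If $h:P\to Q$ is such that $h(p)\leq h(p')$ implies $p\leq p'$, and $Q$ is \wqo{}
(resp.\ \bqo{}), then so is $P$.
\item In a \wqo{}, every sequence has a non-decreasing subsequence, and every decreasing
sequence of downward closed sets is eventually constant.
\item Finite words over a \wqo{} are \wqo{} under label-increasing subword embedding
\cite{Hig}.
\end{itemize}

\begin{theorem}[Laver \cite{Lav}]\label{laver}
Let $Q$ be \bqo{}. For maps $\ell,\ell':\Q\to Q$, put $\ell\leq\ell'$ if there is a
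strictly increasing $e:\Q\to\Q$ with $\ell(x)\leq\ell'(e(x))$ for all $x$. This
quasi-order is \bqo{}.
\end{theorem}

Let $\Cont$ be the class of continuous admissible functions. For any function $f$, put
$\CB_0(f)=\dom f$, obtain $\CB_{\alpha+1}(f)$ from $\CB_\alpha(f)$ by deleting the points
at which $f\restr{\CB_\alpha(f)}$ is locally constant, and take intersections at limits.
Then $f$ is scattered exactly when some $\CB_\alpha(f)$ is empty, and the least such
$\alpha$ is its \emph{Cantor--Bendixson rank}. Here is all we need from \cite{CP}.

\begin{theorem}[{\cite[\S1.2 and Chapter 2]{CP}}]\label{cp}\leavevmode
\begin{enumerate}
\item $\Cont$ is \bqo{} under continuous reducibility.
\item Every member of $\Cont$ reduces to $\id_{2^\N}$.
\item If $f\in\Cont$ has uncountable image, then there is an embedding
$e:2^\N\to\dom f$ such that $fe$ is an embedding.
\item If $(\sigma,\tau)$ reduces any function $f$ to any function $g$, then
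$\sigma(\CB_\alpha(f))\subseteq\CB_\alpha(g)$ for all $\alpha$.
\end{enumerate}
\end{theorem}

If $g$ is continuous at $\sigma(x)$, then $\tau g\sigma$ is continuous at $x$. This gives:

\begin{fact}\label{disc}
If $(\sigma,\tau)$ reduces $f$ to $g$, then $\sigma$ sends points of discontinuity of $f$
to points of discontinuity of $g$.
\end{fact}

We fix a compatible metric $d$ on the Hilbert cube $\HH$, and write $B(p,r)$ for open
balls. An \emph{annulus} around $p$ is a set
$A(p;r',r)=\{y\in\HH\mid r'<d(y,p)<r\}$ with $0<r'<r$.

\section{Tables}\label{sec:tables}

Throughout this section $Q$ is a \wqo{}.

\begin{definition}
A \emph{row} is a map from a finite subset of $\N$, its set of \emph{columns}, to $Q$. A
\emph{table} is a finite set of rows. We put $M\leq M'$ if there is a partial map $t$
from $\N$ to $\N$ with the following property: for each $A\in M$ there is $A'\in M'$ such
that every $a\in\dom A$ has some $a'\in\dom A'$ with $t(a')=a$ and $A(a)\leq A'(a')$.
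\end{definition}

So one column of $M$ may be represented by several columns of $M'$, but each column of
$M'$ represents at most one column of $M$. Permuting the columns of a table does not
affect comparisons.

For $K\in\N$ and $E\subseteq\N$, a \emph{$(K,E)$-embedding} of a row $A$ in a row $A'$ is
an injection $\theta:\dom A\to\dom A'$ such that, for every $a$, we have
$A(a)\leq A'(\theta(a))$ and
\[
\text{either}\quad\theta(a)=a<K\quad\text{or}\quad\theta(a)\notin[0,K)\cup E .
\]

\begin{lemma}\label{rows}
Let $(A_s)_s$ be a sequence of rows and let $K_0<K_1<\cdots$. For some $s<s'$, the row
$A_s$ has a $(K_s,[K_s,K_{s+1}))$-embedding in $A_{s'}$.
\end{lemma}

\begin{proof}
Let $A[N]$ be the word formed by the entries of $A$ in the columns $\geq N$. By Higman's
theorem and a diagonalization, there is an infinite $S\subseteq\N$ such that, for every
$N$, the sequence $(A_s[N])_{s\in S}$ is eventually non-decreasing. Let $J_N$ be the set
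of words that embed in $A_s[N]$ for all large $s\in S$. These sets are downward closed
and decrease with $N$. So there is $K$ with $J_N=J_K$ for all $N\geq K$.

Shrink $S$ to an infinite set such that every $s\in S$ satisfies $K_s\geq K$ and
$A_s[K]\in J_K$, and such that the restrictions $A_s\restr{[0,K)}$, $s\in S$, have a
common domain and are coordinatewise non-decreasing. Take $s\in S$. As
$A_s[K]\in J_{K_{s+1}}$, this word embeds in $A_{s'}[K_{s+1}]$ for some $s'>s$ in $S$.
Extend this embedding by the identity on the columns below $K$.
\end{proof}

\begin{proposition}\label{tables}
Tables over a \wqo{} are \wqo{}.
\end{proposition}

\begin{proof}
Suppose that $M_m\not\leq M_n$ whenever $m<n$. We construct infinite sets
$\N=S_0\supseteq S_1\supseteq\cdots$ with $m_s:=\min S_s\notin S_{s+1}$, integers
$0=K_0<K_1<\cdots$, and rows $A_s\in M_{m_s}$. At step $s$ we permute the columns
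$\geq K_s$ of the tables $M_n$, $n\in S_{s+1}$, so as to ensure:
\begin{quote}
$(*)_s$\quad for $n\in S_{s+1}$, the row $A_s$ has no $(K_s,[K_s,K_{s+1}))$-embedding in a
row of $M_n$.
\end{quote}
Later steps leave $M_{m_s}$ alone and only permute columns $\geq K_{s+1}$ among
themselves, so they preserve $(*)_s$. The rows $A_s$ then contradict Lemma~\ref{rows}.

At step $s$, let $N=\sum_{A\in M_{m_s}}|\dom A|$ and let $n\in S_s$ with $n>m_s$. We claim
that there are a row $A\in M_{m_s}$ and a set $E_n$ of at most $N$ columns $\geq K_s$ such
that $A$ has no $(K_s,E_n)$-embedding in a row of $M_n$. Otherwise we could treat the
rows $A$ of $M_{m_s}$ one after the other, choosing a $(K_s,E)$-embedding $\theta_A$ in a
row of $M_n$, where $E$ is the set of columns $\geq K_s$ used so far. A column below $K_s$
would then be used only for itself, and any other column at most once. Thus
$\theta_A(a)\mapsto a$ would be a well-defined partial map witnessing $M_{m_s}\leq M_n$.

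A single row $A_s$ works for all $n$ in an infinite set $S_{s+1}$. Put
$K_{s+1}=K_s+N+1$ and, for each $n\in S_{s+1}$, permute the columns $\geq K_s$ of $M_n$ so
that $E_n$ is moved into $[K_s,K_{s+1})$. This gives $(*)_s$.
\end{proof}

\section{Labelled sets}\label{sec:labelled}

Throughout this section $Q$ is a \bqo{}.

\begin{definition}
A \emph{labelled set} is a pair $(Z,\ell)$ with $Z\subseteq\HH$ countable and
$\ell:Z\to Q$. We put $(Z,\ell)\preceq(Z',\ell')$ if there is an injection $e:Z\to Z'$
such that $e^{-1}$ is continuous on $e(Z)$ and $\ell(z)\leq\ell'(e(z))$ for all $z$. The
resulting quasi-order is denoted by $\Lab(Q)$.
\end{definition}

The map $e$ itself need not be continuous. For $S\subseteq Z$ we write $(S,\ell)$ for
$(S,\ell\restr S)$.

\begin{lemma}\label{labbqo}
$\Lab(Q)$ is \bqo{}.
\end{lemma}

\begin{proof}
Embed each $Z$ topologically in $\Q$ \cite[7.12]{Kec}, and give the label $\bot$ to the
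remaining rationals. A strictly increasing map $\Q\to\Q$ has a continuous inverse on its
image. So Theorem~\ref{laver}, applied to $Q_\bot$, gives the result.
\end{proof}

\subsection{Making room}

Fix a labelled set $(Z,\ell)$ and a point $p\in\HH$. Let $J(p,r)$ be the collection of
labelled sets that are $\preceq(Z\cap A(p;r',r),\ell)$ for some $r'$. It is downward
closed and it decreases as $r$ decreases. By Lemma~\ref{labbqo} there is $r(p)>0$ such
that $J(p,r)$ takes a constant value $J(p)$ for $r\leq r(p)$. Thus:
\begin{enumerate}
\item[(J1)] if $S\subseteq Z\cap A(p;r',r(p))$ for some $r'$, then $(S,\ell)\in J(p)$;
\item[(J2)] every member of $J(p)$ is $\preceq(Z\cap O,\ell)$ for annuli $O$ around $p$
of arbitrarily small outer radius.
\end{enumerate}
An annulus around $p$ stays at positive distance from $p$. Hence, by (J2), countably many
members of $J(p)$ can be placed one after the other in pairwise disjoint annuli that
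shrink to $p$.

A \emph{request at $p$} is a family of compact subsets of $\HH\setminus\{p\}$ that has a
member inside every neighbourhood of $p$. The next lemma moves a labelled set into itself
so as to leave room for countably many requests.

\begin{lemma}\label{room}
Let $(Z,\ell)$ be a labelled set. For each $j$ in a countable set, let $\mathcal R_j$ be a
request at some $p_j\in Z$. Then there are a map $\kappa$ witnessing
$(Z,\ell)\preceq(Z,\ell)$ and, for each $j$ with $p_j\in\kappa(Z)$, an open set $R_j$
containing a member of $\mathcal R_j$, such that the sets $R_j$ are pairwise disjoint and
disjoint from $\kappa(Z)$.
\end{lemma}

\begin{proof}
Fix an enumeration of $Z$. A \emph{cell} is a triple $(S,O,e)$ where $S\subseteq Z$, the
set $O\subseteq\HH$ is open, and $e$ witnesses $(S,\ell)\preceq(Z\cap O,\ell)$. We build a
tree of cells with root $(Z,\HH,\id)$.

Given a cell $(S,O,e)$ with $S\neq\emptyset$, let $y$ be the first point of $S$ and put
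$\kappa(y)=p:=e(y)$. Choose $r\leq r(p)$ with $B(p,r)\subseteq O$, and partition
$S\setminus\{y\}$ into the sets
\[
S_0=\{x\in S\mid d(e(x),p)\geq r\},\qquad
S_n=\Bigl\{x\in S\Bigm|\tfrac r{n+1}\leq d(e(x),p)<\tfrac rn\Bigr\}\quad(n\geq1).
\]
Let $O_0=\{x\in O\mid d(x,p)>r/2\}$ and $e_0=e\restr{S_0}$. For $n\geq1$ we have
$(S_n,\ell)\in J(p)$ by (J1). So we can choose, one after the other, pairwise disjoint
annuli around $p$ inside $B(p,r/2)$, shrinking to $p$, of two kinds:
\begin{itemize}
\item for each $n\geq1$, an annulus $O_n$ with a map $e_n$ making $(S_n,O_n,e_n)$ a cell;
\item for each $j$ with $p_j=p$, an annulus $R_j$ containing a member of $\mathcal R_j$.
\end{itemize}
The children of $(S,O,e)$ are the cells $(S_n,O_n,e_n)$, $n\in\N$.

Along the branch of cells containing a given point of $Z$, the index of the first point
strictly increases. So $\kappa$ is defined on all of $Z$, and it increases labels. In the
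step above, $\{p\}$, the sets $O_n$ and the new sets $R_j$ are pairwise disjoint subsets
of $O$. By induction, the values of $\kappa$ and the sets $R_j$ created at or below a cell
$(S,O,e)$ lie in $O$, and all others avoid $O$. Hence $\kappa$ is injective and the sets
$R_j$ are as required.

It remains to check that $\kappa^{-1}$ is continuous at $p=\kappa(y)$. Given $N$, a small
enough neighbourhood of $p$ lies in $O$ and misses $O_0,\dots,O_N$. Its preimage under
$\kappa$ is then contained in $\{y\}\cup\bigcup_{n>N}S_n\subseteq e^{-1}(B(p,r/(N+1)))$.
These sets shrink to $y$ as $N\to\infty$, because $e^{-1}$ is continuous at $p$.
\end{proof}

\subsection{Systems}

\begin{definition}
A \emph{system} is a tuple $(Z,(\ell_i)_{i<k})$, with $k\geq1$, such that each
$(Z,\ell_i)$ is a labelled set. We put
$(Z,(\ell_i)_{i<k})\preceq(Z',(\ell'_j)_{j<k'})$ if there are a map $\rho:k\to k'$ and a
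continuous map $t$ from a subset of $Z'$ to $Z$ such that, for all $i<k$ and $z\in Z$,
some $z'\in t^{-1}(z)$ satisfies $\ell_i(z)\leq\ell'_{\rho(i)}(z')$.
\end{definition}

\begin{proposition}\label{systems}
Systems are \wqo{}. Systems with a fixed number $k$ of labellings are \bqo{}.
\end{proposition}

\begin{proof}
For the second statement, view a system as a member of $\Lab(Q^k)$ and take $\rho=\id$
and $t=e^{-1}$.

For the first one, consider a system $(Z,(\ell_i)_{i<k})$. For $p\in\HH$ let $J_i(p)$ be
the collection $J(p)$ computed for $(Z,\ell_i)$, and choose one radius $r(p)$ that works
for all $i<k$. By compactness there is a finite $C\subseteq\HH$ such that the balls
$B(p,r(p))$, $p\in C$, cover $\HH$. Identify $C$ with a set of columns, and associate with
the system the table whose rows are
\[
A_i:p\longmapsto(\ell_i(p),J_i(p))\in Q_\bot\times\Down(\Lab(Q))\qquad(i<k),
\]
where $\ell_i(p)=\bot$ if $p\notin Z$. The entries lie in a \bqo{}. By
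Proposition~\ref{tables}, it is enough to show that a comparison of two such tables gives
a comparison of the systems.

Using primes for the second system, suppose then that we have a map $\rho:k\to k'$, a
partial map $t_0$ from $C'$ to $C$, and points $\theta(i,p)\in t_0^{-1}(p)$ with
$A_i(p)\leq A'_{\rho(i)}(\theta(i,p))$ for all $i<k$ and $p\in C$. Fix pairwise disjoint
balls around the points of $C'$. For $p\in C$ and $n\geq1$ let
\[
Z_{p,n}=\Bigl\{z\in Z\Bigm|\tfrac{r(p)}{n+1}\leq d(z,p)<\tfrac{r(p)}n\Bigr\}.
\]
By (J1), $(Z_{p,n},\ell_i)\in J_i(p)\subseteq J'_{\rho(i)}(\theta(i,p))$. By (J2), we can
choose pairwise disjoint annuli $O_{i,p,n}$, each around $\theta(i,p)$ and inside the
fixed ball at that point, together with maps $e_{i,p,n}$ witnessing
$(Z_{p,n},\ell_i)\preceq(Z'\cap O_{i,p,n},\ell'_{\rho(i)})$.

Let $t$ be the union of the maps $e_{i,p,n}^{-1}$, extended by $t(\theta(i,p))=p$ for
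$p\in C\cap Z$. In this last case $\theta(i,p)\in Z'$, since its label is not $\bot$.
Every point of $Z$ belongs to $C$ or to some $Z_{p,n}$, so $t$ satisfies the condition on
labels. It is continuous on each of the disjoint open sets $O_{i,p,n}$. Finally let
$p'=\theta(i,p)$ with $p\in Z$. The only annuli in the ball at $p'$ are of the form
$O_{j,p,n}$ with $j<k$, because $p=t_0(p')$. A small neighbourhood of $p'$ meets only
those with $n$ large, on which $t$ takes values close to $p$. So $t$ is continuous at $p'$.
\end{proof}

\section{Finitely many discontinuities}\label{sec:finite}

Let $f$ be an admissible function with non-empty domain $X$ and finitely many points of
discontinuity. Its image is separable, so we may assume that $f:X\to\HH$. Fix a non-empty
finite set $D=\{x_0,\dots,x_{k-1}\}\subseteq X$ containing all points of discontinuity.
Fix also a partition of $X\setminus D$ into clopen subsets $X_{i,m}$ of $X$, for $i<k$ and
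$m\in\N$, such that the sets $\{x_i\}\cup\bigcup_{m\geq n}X_{i,m}$, $n\in\N$, form a basis
of clopen neighbourhoods of $x_i$. Some $X_{i,m}$ may be empty.

\subsection{Local types}

For $x\in X\setminus D$ and a neighbourhood $U$ of $x$, let $I(x,U)$ be the class of those
$h\in\Cont$ that admit a reduction $(\sigma,\tau)$ to $f$ with $\im\sigma\subseteq U$ and
$f(x)\notin\overline{\im(f\sigma)}$. The \emph{type} of $x$ is
$I(x)=\bigcap_UI(x,U)\in\Down(\Cont)$.

\begin{lemma}\label{types}
Let $x\in X\setminus D$.
\begin{enumerate}
\item The point $x$ has a clopen neighbourhood $U\subseteq X\setminus D$ such that
$f\restr P\in I(x)$ for every clopen $P\subseteq U$ with $f(x)\notin\overline{f(P)}$.
\item If every neighbourhood of $x$ has uncountable image, then $I(x)=\Cont$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $I(x,U)$ are downward closed and decrease along a neighbourhood basis. By
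Theorem~\ref{cp}(1) we have $I(x,U)=I(x)$ for some clopen $U\subseteq X\setminus D$. For
$P$ as in the first item, the inclusion map shows that $f\restr P\in I(x,U)$.

For the second item, let $U\subseteq X\setminus D$ be any clopen neighbourhood of $x$.
Theorem~\ref{cp}(3) gives an embedding $e:2^\N\to U$ such that $fe$ is an embedding.
Passing to one half of $2^\N$, we may assume that the compact set $fe(2^\N)$ misses
$f(x)$. Then $I(x,U)=\Cont$ by Theorem~\ref{cp}(2).
\end{proof}

\begin{lemma}\label{decomposition}
There are a countable set $\mathcal A$ and, for each $a\in\mathcal A$, a clopen set $P_a$,
a point $c_a$ and pairwise disjoint clopen sets $P_{a,n}\subseteq P_a$, $n\in\N$, such
that the following hold with $z_a=f(c_a)$:
\begin{enumerate}
\item the sets $P_a$ partition $X\setminus D$, and $P_a\cup\{c_a\}$ is contained in a
single set $X_{i(a),m(a)}$;
\item $f$ is constant with value $z_a$ on $P_a\setminus\bigcup_nP_{a,n}$;
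\item $f\restr{P_{a,n}}\in I(c_a)$ for all $n$;
\item for each $\varepsilon>0$, we have $f(P_{a,n})\subseteq B(z_a,\varepsilon)$ for all
but finitely many pairs $(a,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\HH$ is compact and $f$ is continuous on the zero-dimensional space $X_{i,m}$, this
space has a finite partition into clopen sets $V$ whose images have diameter less than
$2^{-m}$ \cite[22.16]{Kec}. It is enough to decompose each $V$ separately, with
$c_a\in V$. Indeed, for a given $\varepsilon$, only finitely many of the sets $V$ can
contribute exceptions to (4).

Suppose that $f(V)$ is uncountable. As $V$ is Lindel\"of, it contains a point $c$ all of
whose neighbourhoods have uncountable image. Use a single index $a$, with $c_a=c$,
$P_a=P_{a,0}=V$ and $P_{a,n}=\emptyset$ for $n>0$. Lemma~\ref{types}(2) gives (3).

Suppose that $f(V)$ is countable. Cover each fibre of $f\restr V$ by countably many clopen
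subsets of $V$ given by Lemma~\ref{types}(1) at points of that fibre. List all these sets
as $U_0,U_1,\dots$, and the corresponding points as $c_0,c_1,\dots$. For each $a$, choose
radii $2^{-a}>r_{a,0}>r_{a,1}>\cdots$ tending to $0$, none of which is a distance between
two points of $f(V)$. The sets $U'_a=U_a\cap f^{-1}(B(z_a,r_{a,0}))$ are clopen. They
still cover $V$, since $U'_a$ contains $U_a\cap f^{-1}(z_a)$. Put
\[
P_a=U'_a\setminus\bigcup_{b<a}U'_b,\qquad
P_{a,n}=P_a\cap f^{-1}\bigl(A(z_a;r_{a,n+1},r_{a,n})\bigr).
\]
Items (1) and (2) are clear, and (3) follows from the choice of $U_a$. Item (4) holds
because only finitely many $r_{a,n}$ exceed $\varepsilon$.
\end{proof}

\subsection{The system of a function}

Let $Q=\Down\bigl(\{*\}\sqcup(\N\times\Down(\Cont))\bigr)$, where $*$ is comparable only
with itself. This is a \bqo{} by Theorem~\ref{cp}(1). With the choices made above, put
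$Z=f(D)\cup\{z_a\mid a\in\mathcal A\}$. For $i<k$ and $z\in Z$, let $\ell_i(z)\in Q$ be
the downward closure of the set consisting of
\begin{itemize}
\item the pairs $(m(a),I(c_a))$ for which $i(a)=i$ and $z_a=z$, and
\item the element $*$, in case $z=f(x_i)$.
\end{itemize}
We call $\Sigma(f)=(Z,(\ell_i)_{i<k})$ the \emph{system of $f$}.

\begin{proposition}\label{transfer}
If $\Sigma(f)\preceq\Sigma(g)$, then $f\leq g$.
\end{proposition}

\begin{proof}
We use primes for the objects attached to $g$, and fix a compatible metric on its domain
$X'$. Let $(\rho,t)$ witness $\Sigma(f)\preceq\Sigma(g)$. Choose numbers
$\varepsilon_{a,n}>0$, for $(a,n)\in\mathcal A\times\N$, such that only finitely many of
them exceed any given positive number.

\emph{Reserving room.} Consider a triple $(a,n,b)\in\mathcal A\times\N\times\mathcal A'$
with $f\restr{P_{a,n}}\in I'(c'_b)$. Let $\mathcal R_{a,n,b}$ be the family of the sets
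$\overline{\im(g\sigma)}$, where $(\sigma,\tau)$ ranges over the reductions of
$f\restr{P_{a,n}}$ to $g$ that satisfy
\begin{equation}\label{small}
\im\sigma\subseteq X'_{i'(b),m'(b)}\cap B(c'_b,\varepsilon_{a,n})
\quad\text{and}\quad
\overline{\im(g\sigma)}\subseteq B(z'_b,\varepsilon_{a,n})\setminus\{z'_b\}.
\end{equation}
By the definition of $I'(c'_b)$ and the continuity of $g$ at $c'_b$, this is a request at
$z'_b$. Apply Lemma~\ref{room} to all these requests, viewing $\Sigma(g)$ as a set
labelled in $Q^{k'}$. We obtain a map $\kappa$ and open sets $R_{a,n,b}$. Since $\kappa$
increases every labelling $\ell'_j$ and has a continuous inverse, we can replace $t$ by
$t\kappa^{-1}$. So we assume that $\dom t\subseteq\kappa(Z')$.

\emph{Defining the reduction.} For $i<k$ we have $*\in\ell_i(f(x_i))$. The only point
whose $\ell'_{\rho(i)}$-label contains $*$ is $g(x'_{\rho(i)})$, so $t$ sends this point
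to $f(x_i)$. Similarly, for each $a\in\mathcal A$ there is $b(a)\in\mathcal A'$ with
\[
t(z'_{b(a)})=z_a,\quad i'(b(a))=\rho(i(a)),\quad m'(b(a))\geq m(a),\quad
I(c_a)\subseteq I'(c'_{b(a)}).
\]
By Lemma~\ref{decomposition}(3), each triple $(a,n,b(a))$ is among those considered above,
and $z'_{b(a)}\in\kappa(Z')$. We therefore get reductions $(\sigma_{a,n},\tau_{a,n})$ of
$f\restr{P_{a,n}}$ to $g$ that satisfy \eqref{small} for $b=b(a)$, and such that
$C_{a,n}:=\overline{\im(g\sigma_{a,n})}\subseteq R_{a,n,b(a)}$. Define
\[
\sigma(x)=\begin{cases}
x'_{\rho(i)}&\text{if }x=x_i,\\
\sigma_{a,n}(x)&\text{if }x\in P_{a,n},\\
c'_{b(a)}&\text{if }x\in P_a\setminus\bigcup_nP_{a,n},
\end{cases}
\qquad\qquad \tau=t\cup\bigcup_{a,n}\tau_{a,n}.
\]
The sets $R_{a,n,b(a)}$ are pairwise disjoint and miss $\dom t$, so $\tau$ is a function.
By construction $f=\tau g\sigma$.

\emph{Continuity of $\sigma$.} It is clear on the open sets $P_{a,n}$. Let
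$x\in P_a\setminus\bigcup_nP_{a,n}$. For each $N$, the set
$P_a\setminus\bigcup_{n<N}P_{a,n}$ is a neighbourhood of $x$, and $\sigma$ maps it within
distance $\sup_{n\geq N}\varepsilon_{a,n}$ of $\sigma(x)$. So $\sigma$ is continuous at
$x$. It is continuous at $x_i$ because
$\sigma(X_{i,m})\subseteq\bigcup_{m'\geq m}X'_{\rho(i),m'}$.

\emph{Continuity of $\tau$.} On the open set $R_{a,n,b(a)}$ it coincides with
$\tau_{a,n}$. Let $z'\in\dom t$. As $t$ is continuous, it is enough to consider a sequence
$y_j\to z'$ with $y_j\in\dom\tau_{a_j,n_j}$. Each $C_{a,n}$ is compact and misses $z'$, so
each pair $(a,n)$ occurs only finitely often among the $(a_j,n_j)$. By \eqref{small} we
get $z'_{b(a_j)}\to z'$, and therefore $z_{a_j}=t(z'_{b(a_j)})\to t(z')$. Finally
$\tau(y_j)\in f(P_{a_j,n_j})$, so $d(\tau(y_j),z_{a_j})\to0$ by
Lemma~\ref{decomposition}(4). Hence $\tau(y_j)\to\tau(z')$.

The restriction of $\tau$ to $\im(g\sigma)$ completes the reduction.
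\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
The empty function reduces to every function and can be ignored. The first statement
follows from Propositions~\ref{systems} and~\ref{transfer}. For the second one, a function
with at most $k$ points of discontinuity has a system with at most $\max(k,1)$
labellings. These systems form a finite union of \bqo{}s.
\end{proof}

\section{Infinitely many discontinuities}\label{sec:infinite}

All our examples take their values in one space. Let $W$ be the ordinal $\omega^\omega$
with the order topology, and let
\[
Y=(\N\times\N\times W)\cup\{\infty_c\mid c\in\N\}.
\]
The point $(c,h,\xi)$ has \emph{colour} $c$ and \emph{height} $h$, and the points
$\infty_c$ are the \emph{apexes}. The set $\N\times\N\times W$ is open and carries the
product topology. A basic neighbourhood of $\infty_c$ consists of $\infty_c$ and all
points of colour $c$ and height greater than some $n$. The space $Y$ is countable,
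zero-dimensional and Polish, so it embeds in $\N^\N$.

The next fact just restates continuity at finitely many apexes.

\begin{fact}\label{modulus}
Let $\tau$ be a continuous partial map from $Y$ to $Y$, and let $l\in\N$. There is a
strictly increasing $\varphi:\N\to\N$ with the following property. Suppose that $c'<l$ and
$\tau(\infty_{c'})=\infty_c$, and that $y\in\dom\tau$ has colour $c'$ and height greater
than $\varphi(n)$. Then either $\tau(y)=\infty_c$, or $\tau(y)$ has colour $c$ and height
greater than $n$.
\end{fact}

\subsection{A closed discrete set of discontinuities}

Fix $k\geq1$. For $c<k$ and a sequence $s=(s_0<s_1<\dots<s_{k+1})$ of natural numbers,
define the compact set
\[
B_{c,s}=\bigcup_{j<k}\bigl(\{c\}\times\{s_j\}\times[0,s_{j+2})\bigr)\ \cup\
\bigl(\{c\}\times\{s_k\}\times[0,\omega^{s_1}]\bigr)\subseteq Y.
\]
So $B_{c,s}$ has exactly $s_{j+2}$ points of height $s_j$ for $j<k$, and infinitely many
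of height $s_k$. Let $X_{c,s}=(\N\times B_{c,s})\cup\{x_{c,s}\}$ be the one-point
compactification of $\N\times B_{c,s}$. On the topological sum of all the $X_{c,s}$,
define
\[
f_k(m,y)=y,\qquad f_k(x_{c,s})=\infty_c .
\]
The domain is countable, Polish and scattered, so $f_k$ is scattered. Its points of
discontinuity are exactly the points $x_{c,s}$, which form a closed discrete set.

On $\N\times B_{c,s}$ the function $f_k$ is locally injective. So $\CB_\alpha(f_k)$ meets
this open set in $\N\times B_{c,s}^{(\alpha)}$, where $B_{c,s}^{(\alpha)}$ is the usual
derived set. The latter is non-empty exactly when $\alpha\leq s_1$. Therefore
\begin{equation}\label{rank}
x_{c,s}\in\CB_{\alpha+1}(f_k)\iff\alpha\leq s_1 .
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Let $(\sigma,\tau)$ reduce $f_k$ to $f_l$. We show that $k=l$. By Fact~\ref{disc}, each
$\infty_c$ with $c<k$ is the image under $\tau$ of some $\infty_{c'}$ with $c'<l$. Hence
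$k\leq l$. Assume that $k<l$, and take $\varphi$ from Fact~\ref{modulus}. Choose
$s=(s_0,\dots,s_{k+1})$ with
\[
s_{j+1}>l\cdot\varphi(s_j)\qquad(j\leq k).
\]
Write $\sigma(x_{0,s})=x_{c',s'}$, where $s'=(s'_0,\dots,s'_{l+1})$. Then
$\tau(\infty_{c'})=\infty_0$.

For $y\in B_{0,s}$ and $m$ large, $\sigma(m,y)$ lies in $X_{c',s'}$. It follows that
$B_{0,s}\subseteq\tau(B_{c',s'})$. Let $N(h)$ and $N'(h)$ be the numbers of points of
height at most $h$ in $B_{0,s}$ and in $B_{c',s'}$. By the choice of $\varphi$,
\begin{equation}\label{count}
N(h)\leq N'(\varphi(h))\qquad\text{for all }h.
\end{equation}

We claim that $s'_{l-i}\leq\varphi(s_{k-i})$ for $i=0,\dots,k$. For $i=0$ this follows
from \eqref{count}, since $N(s_k)$ is infinite. Suppose that it holds for some $i<k$, and
put $j=k-i$ and $j'=l-i$. If $s'_{j'-1}>\varphi(s_{j-1})$, then $N'(\varphi(s_{j-1}))$
only counts points of heights $s'_0,\dots,s'_{j'-2}$. There are at most $s'_{j'}$ points
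of each of these heights, so
\[
N'(\varphi(s_{j-1}))\leq l\cdot s'_{j'}\leq l\cdot\varphi(s_j)<s_{j+1}\leq N(s_{j-1}).
\]
This contradicts \eqref{count} and proves the claim.

Taking $i=k$ and using $l>k$, we obtain $s'_1\leq s'_{l-k}\leq\varphi(s_0)<s_1$. But
\eqref{rank} and Theorem~\ref{cp}(4) give $s_1\leq s'_1$, a contradiction. So
$(f_k)_{k\geq1}$ is an antichain.
\end{proof}

\subsection{Functions of rank two}

We now use infinite chains of blocks, and let their colours carry information.

\begin{lemma}\label{words}
There is a continuous map $x\mapsto w_x$ from $2^\N$ to $4^\N$ such that:
\begin{enumerate}
\item any three consecutive letters of $w_x$ are pairwise distinct;
\item if there are a permutation $\zeta$ of $4$ and $\delta\in\mathbb Z$ with
$w_x(i)=\zeta(w_y(i+\delta))$ for all large $i$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an injection $\#:2^{<\N}\to\N$ and let $u_x=10^{n_0}10^{n_1}1\cdots$, where
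$n_j=\#(x\restr j)$. If $u_x$ and $u_y$ have a common tail, then $x$ and $y$ have
arbitrarily long common initial segments, so $x=y$. Let $w_x$ begin with $0,1,2$. Let
$w_x(i+3)$ be $w_x(i)$ if $u_x(i)=0$, and the letter outside
$\{w_x(i),w_x(i+1),w_x(i+2)\}$ otherwise. Then (1) holds. Under the hypothesis of (2), we
have $u_x(i)=u_y(i+\delta)$ for all large $i$, and so $x=y$.
\end{proof}

Let $\mathcal Z\subseteq\N^\N$ be the space of strictly increasing sequences. Let
$(y_n)_{n\in\N}$ list the points of $4\times\N\times\N\subseteq Y$, each infinitely often.
Consider a non-empty zero-dimensional separable metrizable space $P$ and a continuous map
$\pi:P\to2^\N$. For $r=(c,p,z)\in4\times P\times\mathcal Z$, put
\[
\Lambda(r)=\bigcup_{i\in\N}\ \{w_{\pi(p)}(i)\}\times\{z_i\}\times[0,z_{i+2})\ \subseteq Y.
\]
The $i$-th set in this union is the \emph{$i$-th block} of $\Lambda(r)$. Since
$z_i\geq i$, the set of points of $\Lambda(r)$ of height at most $h$ is finite and is a
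locally constant function of $r$, for each $h$. Define
$F_\pi:4\times P\times\mathcal Z\times(\omega+1)\to Y$ by
\[
F_\pi(r,n)=\begin{cases}
y_n&\text{if }n<\omega\text{ and }y_n\in\Lambda(r),\\
\infty_c&\text{otherwise, where }r=(c,p,z).
\end{cases}
\]
This function is locally constant at $(r,n)$ when $n<\omega$. It is discontinuous at every
$(r,\omega)$, and its restriction to the set of these points is locally constant. So
$F_\pi$ is scattered of rank $2$. The preimage of any set is the union of an open set and
a closed set.

\begin{theorem}\label{ranktwo}
Let $\pi:P\to2^\N$ and $\pi':P'\to2^\N$ be as above.
\begin{enumerate}
\item If $\pi=\pi'\iota$ for some continuous $\iota:P\to P'$, then $F_\pi\leq F_{\pi'}$.
\item If $F_\pi\leq F_{\pi'}$, then $\im\pi\subseteq\im\pi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first item, take $\sigma(c,p,z,n)=(c,\iota(p),z,n)$ and let $\tau$ be the identity.

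For the second item, let $(\sigma,\tau)$ be a reduction and let $p\in P$. By
Fact~\ref{disc}, each of $\infty_0,\dots,\infty_3$ is the image under $\tau$ of one of
these same four points. So there is a permutation $\zeta$ of $4$ with
$\tau(\infty_c)=\infty_{\zeta(c)}$ for all $c<4$. Take $\varphi$ from Fact~\ref{modulus}
with $l=4$, and choose $z\in\mathcal Z$ with
\[
z_{i+1}>2\varphi(z_i)^2\qquad(i\in\N).
\]
Let $r=(0,p,z)$ and write $\sigma(r,\omega)=(r',\omega)$, with $r'=(c',p',z')$. Put
$w=w_{\pi(p)}$ and $w'=w_{\pi'(p')}$, and write $\Lambda'$ for the sets defined from
$\pi'$. We show that $\pi(p)=\pi'(p')$.

\emph{Each $y\in\Lambda(r)$ of height $h$ has a $\tau$-preimage in $\Lambda'(r')$ of
height at most $\varphi(h)$.} Indeed, consider the infinitely many $n$ with $y_n=y$, and
let $r_n$ be such that $\sigma(r,n)\in\{r_n\}\times(\omega+1)$. The value
$F_{\pi'}\sigma(r,n)$ is a $\tau$-preimage of $y$, so it is not an apex. It therefore
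belongs to $\Lambda'(r_n)$, and its height is at most $\varphi(h)$. As $r_n\to r'$, it
belongs to $\Lambda'(r')$ when $n$ is large.

\emph{Counting.} Let $b$ be the number of points of $\Lambda'(r')$ of height at most
$\varphi(0)$, and consider $i$ so large that $z_{i+2}>2b$. The $z_{i+2}$ points of the
$i$-th block of $\Lambda(r)$ have distinct preimages in $\Lambda'(r')$, of height at most
$\varphi(z_i)$. More than half of these preimages have height greater than $\varphi(0)$,
and those have colour $\zeta^{-1}(w(i))$. So we can define
\[
e(i)=\max\{j\mid z'_j\leq\varphi(z_i)\text{ and }\zeta(w'(j))=w(i)\},
\]
and the blocks $0,\dots,e(i)$ of $\Lambda'(r')$ contain more than $z_{i+2}/2$ points. Hence
\[
\varphi(z_{i+1})^2<z_{i+2}/2<(e(i)+1)\,z'_{e(i)+2}\leq(z'_{e(i)+2})^2 .
\]

\emph{Following the chain.} Let $i$ and $j$ be large, with $j\leq i+1$. Then
\[
z'_{e(j)}\leq\varphi(z_j)\leq\varphi(z_{i+1})<z'_{e(i)+2},
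\]
so $e(j)\leq e(i)+1$. In particular $|e(i+1)-e(i)|\leq1$ for all large $i$. The numbers
$e(i)$, $e(i+1)$ and $e(i+2)$ are pairwise distinct, because $w(i)$, $w(i+1)$ and $w(i+2)$
are. So $e(i+1)-e(i)$ is eventually constant, equal to $1$ or $-1$. As $e$ is
non-negative, the constant is $1$. Thus there is $\delta\in\mathbb Z$ such that
$e(i)=i+\delta$, and hence $w(i)=\zeta(w'(i+\delta))$, for all large $i$.
Lemma~\ref{words} gives $\pi(p)=\pi'(p')$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
Identify graphs on $\N$ with points of $2^\N$, and let $P\subseteq\N^\N$ be the closed set
of injective sequences. For a graph $G$ and $p\in P$, let $\pi_G(p)$ be the graph in which
$m$ and $n$ are adjacent exactly when $p(m)$ and $p(n)$ are adjacent in $G$. This is
continuous in $(G,p)$. Put $F_G=F_{\pi_G}$. The map $(G,x)\mapsto F_G(x)$ is Borel.

The common domain of these functions is a non-empty zero-dimensional Polish space in which
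compact sets have empty interior. So it is homeomorphic to $\N^\N$ \cite[7.7]{Kec}, and we
may view each $F_G$ as a function from $\N^\N$ to $\N^\N$.

If $q\in P$ is an isomorphism of $G$ with an induced subgraph of $H$, then
$\pi_G(p)=\pi_H(q\circ p)$ for all $p$. So $F_G\leq F_H$ by Theorem~\ref{ranktwo}(1).
Conversely, if $F_G\leq F_H$ then $G=\pi_G(\id)\in\im\pi_H$ by Theorem~\ref{ranktwo}(2),
which says that $G$ is isomorphic to an induced subgraph of $H$.

Finally, Louveau and Rosendal \cite[Theorem 3.1]{LR} proved that every analytic
quasi-order on a Polish space is Borel reducible to embeddability between graphs on $\N$.
\end{proof}

Taking for $\pi$ the inclusion map of an arbitrary non-empty subset of $2^\N$, we also get
the following from Theorem~\ref{ranktwo}.

\begin{corollary}
The inclusion order on the non-empty subsets of $2^\N$ embeds into continuous reducibility
on admissible scattered functions of rank $2$. In particular, these functions contain an
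antichain of size $2^{2^{\aleph_0}}$.
\end{corollary}

\section{Concluding remarks and open questions}

Each $F_\pi$ is the union of two locally constant functions, one defined on an open set and
the other on its complement. So the theorem of \cite{CP} does not extend to piecewise
continuous functions either, even with two pieces.

In the proof of Main Theorem~\ref{main1}, Proposition~\ref{tables} is the only step for
which we have not established the \bqo{} version.

\begin{question}
Are tables over a \bqo{} always \bqo{}? If so, the admissible functions with finitely many
points of discontinuity are \bqo{}.
\end{question}

Both of our constructions need a non-isolated point in the image, and both use values that
are taken infinitely often. Two natural fragments of the conjecture on Borel functions are
therefore left open.

\begin{question}
Is continuous reducibility a \wqo{} on Borel functions from $\N^\N$ to the discrete space
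$\N$? Is it a \wqo{} on injective Borel functions between zero-dimensional Polish spaces?
\end{question}

\end{document}
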